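# Axisymmetric Solutions of the Euler Equations for All Riemann Data and All Convex Pressure Laws

Claude

*Autonomous unpublished manuscript*

*Abstract.* We solve the axisymmetric Riemann problem for the two-dimensional compressible Euler equations for all non-vacuum data and every convex pressure law, including all polytropic gases with $\gamma\ge1$. There is exactly one bounded, self-similar, axisymmetric entropy solution. It contains one shock if the initial radial velocity is negative. Otherwise it is continuous, and it is unique among all bounded axisymmetric entropy solutions, self-similar or not. We also bound the number of sonic circles and give criteria for a vacuum eye.

*Keywords:* compressible flow, Riemann problem, self-similar, swirl, shock, uniqueness, vacuum.

## 1. Introduction.

This paper concerns the two-dimensional compressible Euler equations with initial data whose density $\rho_0$, radial velocity $u_0$ and tangential velocity $v_0$ are constants. These are the Riemann data that are invariant under rotations.

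Zheng and Zhang [14] constructed continuous self-similar solutions for $p=A\rho^\gamma$, $1\le\gamma<2$, under the restriction $u_0\ge0$. Their companion papers treat pure rotation [11] and $\gamma=2$ [12], and the monograph [13] presents the theory with $\gamma>2$ included. As noted in [14], shocks may form when the gas swirls inward. We know of no existence theorem covering inward-swirling data for these gases, and of no uniqueness theorem for the swirling solutions.

We remove the restriction on $u_0$, allow any convex pressure law, and prove uniqueness. Angular momentum supplies a first integral that holds across shocks. Existence then follows from shooting and compactness, with no local expansions at the degenerate points. A comparison principle in the mass variable determines the position of the shock. Finally, a relative energy adapted to the swirl cannot grow faster than $t^2$, while scaling makes it $O(t^2)$ at $t=0$; we show that it must vanish. The full theorem is stated in Section 9. It includes an upper bound, valid for all $1<\gamma<2$, on the critical Mach number that [14] bounds above for $\gamma>3/2$.

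Our uniqueness statements concern axisymmetric solutions. For $u_0<0$ they also assume self-similarity.

The far-field system, the invariant surface $D=0$ and the sonic edge $E$ used below come from [11, 12, 14]. For radial flows without swirl see Courant and Friedrichs [3] and Chen and Lai [2]. Hu [8] treats a two-constant equation of state, and Serre [10] studies spiral waves. The relative energy method is due to Dafermos [4] and DiPerna [5], and it was applied to planar rarefaction waves in [1, 6]. Our swirl term is modeled on the field energy for Euler–Poisson systems; see [7]. Lemma 2.1 uses a familiar potential argument for one-dimensional transport; compare [9].

## 2. The problem.

Consider
$$\rho_t+\nabla\cdot(\rho\mathbf u)=0,\qquad (\rho\mathbf u)_t+\nabla\cdot(\rho\mathbf u\otimes\mathbf u)+\nabla p(\rho)=0,\qquad x\in\mathbb R^2, \tag{2.1}$$
where
$$p\in C[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad p'>0,\ p''\ge0\ \text{ for }\rho>0. \tag{2.2}$$
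Put
$$c=\sqrt{p'},\qquad H=\rho\int_1^\rho \frac{p(\xi)}{\xi^2}\,d\xi,\qquad h=H',\qquad \mathcal E=\tfrac12\rho|\mathbf u|^2+H .$$
Thus $\rho h-H=p$ and $h'=c^2/\rho$. Let $R=|x|$, and let $u,v$ be the radial and tangential components of $\mathbf u$. The data are
$$(\rho,u,v)|_{t=0}=(\rho_0,u_0,v_0),\qquad \rho_0>0. \tag{2.3}$$
After a reflection, $v_0\ge0$. Set $c_0=c(\rho_0)$ and $\kappa=v_0^2/\rho_0$.

An *entropy solution* is a bounded measurable pair $(\rho,\mathbf u)$, $\rho\ge0$, that satisfies (2.1) and $\mathcal E_t+\nabla\cdot((\mathcal E+p)\mathbf u)\le0$ weakly, with the data included in the weak formulations. The velocity in a vacuum is immaterial. The solution is *axisymmetric* if $\rho,u,v$ depend only on $(t,R)$. The origin is removable for bounded solutions, so the conditions then become, in $R>0$,
$$\begin{aligned}
&(R\rho)_t+(R\rho u)_R=0, &&(R\rho u)_t+\big(R(\rho u^2+p)\big)_R=p+\rho v^2,\\
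&(R^2\rho v)_t+(R^2\rho uv)_R=0,\quad &&(R\mathcal E)_t+\big(Ru(\mathcal E+p)\big)_R\le0 .
\end{aligned}\tag{2.4}$$

*2.1. Angular momentum.* Let $\mu(t,R)=2\int_0^R\rho\,\xi\,d\xi$.

**Lemma 2.1.** *Every axisymmetric entropy solution satisfies $Rv=\sqrt{\kappa\mu}$ almost everywhere on $\{\rho>0\}$.*

**Proof.** By (2.4), both $\mu$ and
$$\Phi=3\int_0^R\rho v\,\xi^2d\xi-\sqrt\kappa\,\mu^{3/2}$$
are locally Lipschitz and are annihilated by $\partial_t+u\partial_R$ almost everywhere. Also $\Phi(0,\cdot)=0$. Hence $(R\rho|\Phi|)_t+(R\rho u|\Phi|)_R=0$ with zero data. Since $u$ is bounded, integration over backward cones gives $\rho\Phi=0$. Therefore $\Phi_R=3R\rho(Rv-\sqrt{\kappa\mu})$ vanishes almost everywhere on $\{\rho>0\}$. ∎

*2.2. Self-similar profiles.* For functions of $r=R/t$, put
$$w=r-u,\qquad m=r\rho w,\qquad Q=r(p+\rho w^2),\qquad K=r(w\mathcal E-pu).$$
By Lemma 2.1, (2.4) reduces to
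$$m'=2r\rho,\qquad Q'=p+3m+\rho v^2,\qquad K'\ge2r\mathcal E,\qquad v=\sqrt{\kappa m}/r. \tag{2.5}$$
The first and last relations imply the angular momentum equation $(rvm)'=3r^2\rho v$.

A *profile* is a bounded weak solution $(\rho,u,v)$ of (2.5) on an interval $(0,b)$, $b\le\infty$. A profile on $(0,\infty)$ that tends to $(\rho_0,u_0,v_0)$ at infinity gives an entropy solution of (2.1), (2.3).

For any profile, $m=2\int_0^r\rho\xi\,d\xi$. Let $[0,r_e]$ be the set where $m=0$. If $r_e>0$, we call this vacuum region the *eye*.

*2.3. Shocks and sonic points.* A *state* is a triple $(r,\rho,w)$ of positive numbers. Define
$$\Delta=c^2-w^2,\qquad D=\kappa\rho-ru=\frac rw\,(v^2-uw).$$
We call a state *subsonic*, *sonic* or *supersonic* according as $\Delta$ is positive, zero or negative. The set $E=\{\Delta=D=0\}$ is the curve
$$E(\rho):\qquad w=c(\rho),\qquad r=r_E(\rho)=\tfrac12\Big(c+\sqrt{c^2+4\kappa\rho}\Big).$$
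If $\kappa>0$, then $r_E'>0$.

For $r>r_e$, the functions $j=m/r$ and $V=Q/m$ are positive and locally Lipschitz, and
$$V=\Psi(j,w):=w+\frac{p(j/w)}{j},\qquad \Psi_w=1-\frac{c^2}{w^2},\qquad \Psi_j=\frac{\rho p'-p}{j^2}\ge0. \tag{2.6}$$
The function $\Psi(j,\cdot)$ is strictly convex and tends to infinity at $0$ and $\infty$. So (2.6) has either one sonic root, or a subsonic root $w_-$ and a supersonic root $w_+>w_-$. Let $S$ be the set of radii with one root. It is closed in $(r_e,b)$.

**Lemma 2.2.** *After modification on a null set, a profile is continuous at each point of $S$, and its state there lies on $E$. Each component of $(r_e,b)\setminus S$ contains at most one discontinuity. This is a shock, subsonic on its inner side and supersonic on its outer side. Away from $S$ and the shocks, the profile is $C^1$ in $r>r_e$ and*
$$w\rho'=\rho G,\qquad w'=2-\frac wr-G,\qquad G=\frac{w^2D}{r^2\Delta}. \tag{2.7}$$

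**Proof.** On a component, write $w=w_-+\chi(w_+-w_-)$ with $\chi\in\{0,1\}$. We have
$$K=m\big(\tfrac12w^2+h(j/w)\big)+\tfrac12m(r^2+v^2)-rQ .$$
The first bracket has $w$-derivative $w\Psi_w$. Thus $K=K_0+\chi K_1$, where $K_0,K_1$ are locally Lipschitz and
$$K_1=m\int_{w_-}^{w_+}w\Psi_w\,dw=m\int_{w_-}^{w_+}(V-\Psi)\,dw>0 .$$
By (2.5), $\chi'$ is locally bounded below. Since $\chi$ takes only the values $0$ and $1$, it is nondecreasing.

At a point of $S$ the two roots merge, so the profile is continuous there. At any point of continuity, $j$ and $P=Q/r=j^2/\rho+p$ are differentiable, and (2.5) gives
$$P'-2wj'=jD/r^2 .$$
Off $S$, the left side equals $\Delta\rho'$. With $m'=2r\rho$ this gives (2.7).

On $S$, the nonnegative function $P-P_*(j)$ vanishes, where $P_*(j)=\min_\rho(j^2/\rho+p)$. Since $P_*'(j)=2w$ there, we obtain $D=0$. ∎

Conversely, solutions of (2.7) satisfy (2.5) with equality. A jump from $w_-$ inside to $w_+$ outside is admissible, because $K_1>0$.

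## 3. Far-field solutions.

With $s=1/r$ and $v^2=\kappa\rho(1-su)$, system (2.7) reads
$$\frac{d\ln\rho}{ds}=\frac{u(1-su)-sv^2}{s^2c^2-(1-su)^2},\qquad
\frac{du}{ds}=\frac{suc^2-v^2(1-su)}{s^2c^2-(1-su)^2}. \tag{3.1}$$
This system is regular at $s=0$. Let $\Gamma$ be its solution with value $(\rho_0,u_0)$ there, continued to a maximal interval $(r_*,\infty)$ of supersonic states.

For large $r$, the sign of $D$ on $\Gamma$ is that of $-u_0$. If $u_0=0$, then $\Gamma$ is the explicit solution $\rho=\rho_0$, $u=v_0^2/r$ of [11], and $D\equiv0$.

Every self-similar axisymmetric entropy solution agrees with $\Gamma$ for large $r$. Indeed, boundedness makes it supersonic there and makes the right sides of (3.1) bounded. It therefore has a limit as $s\to0$, which must be the datum.

## 4. Intermediate field equations.

An *arc* is a solution of (2.7) consisting of non-sonic states. The arc *of a state* is the maximal arc running inward from that state. Along an arc,
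$$D'=(\kappa\rho-rw)\frac{\rho'}{\rho}=\frac{w(\kappa\rho-rw)}{r^2\Delta}\,D, \tag{4.1}$$
$$\Delta\Delta'=(\rho p''+2w^2)\frac{wD}{r^2}-2w\Big(2-\frac wr\Big)\Delta, \tag{4.2}$$
$$(ru)'=rG,\qquad ru'=\frac{v^2w-uc^2}{\Delta}. \tag{4.3}$$
In particular, $D$ has a fixed sign or vanishes identically.

Introduce
$$I=\frac ur,\quad W=1-I,\quad L=\frac{\kappa\rho}{r^2},\quad N=\frac{c^2}{w^2},\quad k=\frac{\rho p''}{p'}\ge0,\quad \beta(\rho)=\frac{\kappa\rho}{c^2}.$$
A dot denotes $w\,d/dr=d/d\sigma$, where $\sigma=\frac12\ln m$. The mass equation alone, with $G=w\rho'/\rho$, gives
$$\dot I=W(G-2I),\qquad \dot L=L(G-2W),\qquad \dot N=N\big((k+2)G-2-2I\big). \tag{4.4}$$
On an arc, $(N-1)G=L-I$. If $D\ne0$, differentiating this relation gives, for $Y=1/G$,
$$(N-1)\dot Y=1+(k+1)N-(1+4IN)Y. \tag{4.5}$$

**Lemma 4.1.** *Suppose that an arc with $D\neq0$ tends to a point of $E$ at one end. Then $\int dr/|\Delta|$ diverges at that end. If it is the inner end, then $\beta\ge2$ there for a subsonic arc, and $\beta\le2$ for a supersonic arc.*

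**Proof.** Since $\ln|D|\to-\infty$, the first claim follows from (4.1).

On $E$ we have $u\ge0$, $\kappa\rho-rw=r(u-w)$ and $\beta=\frac uw(1+\frac uw)$. Hence $\kappa\rho-rw$ has the sign of $\beta-2$. If this sign were opposite to that of $\Delta$, then (4.1) would make $|D|$ increase toward the inner end. ∎

We distinguish four kinds of behavior at the inner end $a\ge0$ of an arc.

* It is *complete* if $\rho'\ge0$, $m(a+)=0$ and $a\rho(a+)=0$.
* It *ends on $E$* if it tends to a point of $E$.
* It *stalls* if $a>0$, $w\to0$, and $\rho$ has a finite positive limit.
* It *chokes* if it tends to a sonic state with $D>0$.

When $\rho'\ge0$ and $m(a+)=0$, the formula $m=2\int_a^r\rho\xi\,d\xi$ gives
$$0<w\le(r^2-a^2)/r. \tag{4.6}$$
So $m,Q,K$ vanish at the inner end of a complete arc. Together with vacuum on $(0,a)$, such an arc is a profile.

**Lemma 4.2.** *(i) The arc of a supersonic state with $D\le0$ is complete or ends on $E$.*

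*(ii) The arc of a subsonic state is complete with $a=0$, ends on $E$, stalls, or chokes. It stalls if $D\le0<u$. It chokes if $u<0$.*

**Proof.** Let the arc start at $r=b$. First suppose $D\Delta\ge0$. Then $\rho'\ge0$, so $\rho$ and $m$ have limits at $a$. Also $w$ is bounded: $w\le r$ in (i), and $w<c(\rho(b))$ in (ii).

If $m(a+)>0$, the arc tends to a state, which is sonic by maximality. Since $\Delta^2$ vanishes at $a$ and is positive to the right, (4.2) gives $D(a+)\ge0$. The arc therefore ends on $E$ or, in case (ii) only, chokes.

If $m(a+)=0=a$, the arc is complete. If $m(a+)=0<a$, then $w\to0$ by (4.6). In case (i), $c<w$ forces $\rho\to0$, and the arc is complete. In case (ii), $\kappa\rho\ge ru\to a^2$, and it stalls.

Next take a subsonic state with $D\le0<u$. This includes every subsonic state with $D<0$. Here $G\le0$, so $\rho$ and $ru$ do not decrease inward, and $w'=1+I-G>1$. Thus
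$$r^2>ru\ge b\,u(b)>0,\qquad \Delta\ge\Delta(b),\qquad |D|\le b^2 .$$
Hence $\rho'/\rho$ is bounded, and the arc can end only by stalling.

Finally, if $u(b)<0$ at a subsonic state, then $G>0$ and $ru\le b\,u(b)<0$ along its arc. So $w>r$ and $D\ge b|u(b)|$, which leaves only choking. ∎

We apply the words "stall" and "choke" to a state when they describe its arc.

**Lemma 4.3.** *The subsonic states that stall form an open set, and so do those that choke. Every subsonic state close enough to a given sonic state with $D>0$ chokes.*

**Proof.** At a stalling endpoint, (2.7) is regular across $w=0$, and $w'=2$. Near a choking endpoint, multiply the vector field $(1,\rho',w')$ by $\Delta$. The resulting field is $C^1$, and by (4.2) it crosses $\Delta=0$ transversally toward $\Delta>0$. The claims follow from continuous dependence. ∎

Call a state *free* if it is supersonic with $D\le0$, or if it is subsonic and neither stalls nor chokes. By Lemma 4.2, its arc is complete or ends on $E$. Along that arc, $\rho'\ge0$ and $0<W\le1$.

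**Lemma 4.4.** *Every subsonic state of a profile, including the inner state at a shock, is free. In particular $w\le r$ there.*

**Proof.** By Lemma 2.2, the profile follows the whole arc of that state. Choking would give a point of $S$ with $D>0$. Stalling would give $a=r_e>0$ and $Q(r_e+)>0$, whereas $Q$ is continuous and vanishes in the eye. ∎

## 5. Inner-field solutions.

A *core* is a profile with nondecreasing density. It has no shocks, because the density drops outward across a shock. If it has an eye, then $\rho,w,v\to0$ as $r\downarrow r_e$, by (4.6) and the continuity of $Q$. We set $u=r$, $v=0$ in the eye. A core is then continuous.

**Lemma 5.1.** *If $\kappa>0$, every point of $E$ is a limit of free supersonic states with $D<0$, and also of free subsonic states with $D>0$.*

**Proof.** Near $E$, the functions $(\rho,\Delta,D)$ are coordinates, since $\Delta_r=0$, $\Delta_w=-2w$ and $D_r=w-2r\ne0$. This proves the first claim.

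The subsonic half of a small coordinate box is connected. It contains stalling states and choking states, so by Lemma 4.3 it contains a free state. That state has $D>0$, because $D\le0$ would imply $u>0$ and hence stalling. ∎

**Lemma 5.2.** *Every point of $E$, and hence every free state, is the outer end of a core.*

**Proof.** If $\kappa=0$, then $u=0$ on $E$, and we continue by the constant state at rest. Assume $\kappa>0$.

*Compactness.* Let $\mathbf F=(m,Q,K)$, and let $\mathbf f$ be the vector of the corresponding right sides in (2.5). Since $v^2=\kappa\rho W$, both are continuous functions of $(r,\rho,W,\kappa)$ for $r,\rho\ge0$ and $0\le W\le1$. Both vanish when $\rho=0$.

Consider functions $(\rho^\nu,W^\nu)$ on $(0,b^\nu]$, with parameters $\kappa^\nu\to\kappa$. Assume that $\rho^\nu$ is nondecreasing, $0\le W^\nu\le1$, the states at $b^\nu$ converge to $X\in E$, and
$$\sup_r\Big|\mathbf F^\nu(r)-\int_0^r\mathbf f^\nu\Big|\to0. \tag{5.1}$$
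By Helly's theorem, a subsequence of $\rho^\nu$ converges pointwise to a nondecreasing function $\rho$. The first component of (5.1) shows that $W^\nu$ converges wherever $\rho>0$. Dominated convergence gives $\mathbf F=\int_0^r\mathbf f$, so the limit is a core.

Its outer values of $m$ and $Q$ are those of $X$. Since $X$ is sonic, these values determine the state. Thus the core ends at $X$.

*Approximation.* Suppose first that the zeros of $\beta-2$ are isolated in $(0,\infty)$. Fix $E(\rho_1)$ and $\varepsilon>0$.

Given $\rho_n$, the function $\beta-2$ has a fixed sign on some interval $(\rho_n-\delta,\rho_n)$. Apply Lemma 5.1 at points $E(\rho)$ with $\rho$ slightly below $\rho_n$. We obtain a free state $X_n$ with $D\ne0$, arbitrarily close to $E(\rho_n)$, whose density lies in that interval and whose radius is less than $r_E(\rho_n)$. Take $X_n$ subsonic if $\beta<2$ on the interval, and supersonic if $\beta>2$.

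If the arc of $X_n$ is complete, stop. Otherwise it ends at a point $E(\rho_{n+1})$, and Lemma 4.1 shows that $[\rho_{n+1},\rho_n)$ contains a zero of $\beta-2$. So either the process stops or $\rho_n\to0$.

Join these arcs. In the gap between $X_n$ and $E(\rho_n)$, give $(\rho,W)$ its value at $X_n$. Put vacuum in any interval that remains at the center. The density is nondecreasing, $\mathbf F'=\mathbf f$ on each arc, and $\mathbf F\to0$ at the inner end of the chain.

If $X_n$ is close enough to $E(\rho_n)$, the $n$th gap contributes at most $2^{-n}\varepsilon$ to the error in (5.1). Letting $\varepsilon\to0$ gives a core ending at $E(\rho_1)$.

For general $\kappa$, Sard's theorem provides $\kappa^\nu\to\kappa$ such that $\kappa^\nu/2$ is a regular value of the $C^1$ function $p'(\rho)/\rho$. The zeros of the corresponding $\beta-2$ are isolated. Apply the compactness step to the cores obtained for these parameters. ∎

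If $u_0\ge0$, the states of $\Gamma$ are free. Lemma 5.2 extends $\Gamma$ to a core on $(0,\infty)$, and existence is proved in this case.

## 6. Solutions with shocks.

Assume $u_0<0$. Then $D>0$ and $G<0$ on $\Gamma$.

**Lemma 6.1.** *The arc $\Gamma$ chokes. In particular $r_*>0$.*

**Proof.** Since $\rho'<0$, we have $w>c\ge c_0$. By (4.3), $u'<0$ wherever $u<0$. As $u\to u_0$ at infinity, it follows that $u\ge u_0$.

Suppose $r_*=0$. For $r\le c_0/2$ we have $u=r-w\le-c_0/2$, and
$$ru'\le-\frac{|u|c^2}{w^2}\le-\frac{c_0^3}{2(c_0+|u_0|)^2}.$$
Then $u\to+\infty$ as $r\to0$, a contradiction. Hence $r_*>0$.

Near $r_*$, both $m$ and $\rho=m/(rw)$ are monotone, bounded, and bounded away from zero. So $\Gamma$ tends to a state, which is sonic and has $D\ge0$.

If $D=0$ there, then $I\ge0$ in the limit. Since $Y<0$, (4.5) gives $(N-1)\dot Y\ge1$ near $r_*$, that is, $Y'\le-w/|\Delta|$. Lemma 4.1 then gives $Y\to+\infty$ as $r\downarrow r_*$, contradicting $Y<0$. ∎

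For $b>r_*$, let $X(b)$ be the subsonic state at radius $b$ with the same $m$ and $Q$ as $\Gamma(b)$. It depends continuously on $b$. By Lemmas 6.1 and 4.3, it chokes when $b$ is close to $r_*$.

**Lemma 6.2.** *The state $X(b)$ stalls for all large $b$.*

**Proof.** At $X(b)$ we have $\rho c>j\sim\rho_0b$. Thus $\rho\to\infty$ and $w/b\to0$ as $b\to\infty$, so $u\ge b/2$. If $D\le0$, Lemma 4.2 applies.

Suppose $D>0$, so that $uw<v^2$. On the part of the arc with $r\ge b-1$, the function $v^2=\kappa m/r^2$ is bounded independently of $b$. In particular $w(b)=O(1/b)$. As long as $r\ge b-1$, $w\le c_0/2$ and $\rho\ge\rho_0$, we have
$$0<\frac{r\rho'}{\rho}=\frac{v^2-uw}{\Delta}\le C,\qquad w'=2-\frac wr\Big(1+\frac{r\rho'}\rho\Big)\ge1 .$$
Hence $\rho\ge\rho(b)/2>\rho_0$, and $w$ decreases inward. The assumed bounds persist, and $w$ vanishes within distance $w(b)<1$. ∎

By Lemma 4.3 and the connectedness of $(r_*,\infty)$, some $X(b)$ is free. Take $\Gamma$ for $r>b$, an admissible shock at $b$, and the core given by Lemma 5.2 for $r<b$. This proves existence when $u_0<0$.

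## 7. Uniqueness.

*7.1. The position of the shock.* Let $u_0<0$. Any self-similar solution follows $\Gamma$ inward until it meets a shock. It must meet one in $r>r_*$, since otherwise $r_*$ would be a point of $S$ with $D>0$.

**Lemma 7.1.** *All self-similar axisymmetric entropy solutions have the same outermost shock.*

**Proof.** Suppose two solutions have outermost shocks at $b_1>b_2$. Use $\sigma=\frac12\ln m\in\mathbb R$ as the independent variable for both. The functions $r$ and $V$ are locally Lipschitz in $\sigma$, and (2.5) gives
$$\dot r=w,\qquad \dot V=3w-2V+\frac{w(V-w)}r+\frac{\kappa m}{r^3}. \tag{7.1}$$
So $Z=V-2r$ satisfies
$$\dot Z=-2V+\frac{\kappa m}{r^3}+\frac{w(r+V-w)}{r}. \tag{7.2}$$

Put $d=r_1-r_2$ and $z=Z_1-Z_2$. Both vanish at the value $\sigma_1$ corresponding to $b_1$. Their left derivatives there are
$$\dot d=w_--w_+<0,\qquad \dot z=-\frac{(w_+-w_-)(r+V-w_+-w_-)}{r}<0 .$$
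Here we used $V>w_+$ and $r\ge w_-$, the latter from Lemma 4.4. Let $(\sigma_0,\sigma_1)$ be the maximal interval on which $d>0$ and $z>0$.

On this interval $j_2>j_1$ and $V_1-V_2=z+2d>0$. By (2.6),
$$\Psi(j_1,w_2)\le\Psi(j_2,w_2)=V_2<V_1 .$$
So the first solution has no sonic point there, and it remains subsonic. The same inequality gives $w_2>w_1$. Hence $\dot d<0$.

Since $r_2<r_1$, $w_1<w_2<V_2$ and $w_1\le r_1$,
$$\begin{aligned}
\frac{w_2(r_2+V_2-w_2)}{r_2}&\ge\frac{w_2(r_1+V_2-w_2)}{r_1}\ge\frac{w_1(r_1+V_2-w_1)}{r_1}\\
&\ge\frac{w_1(r_1+V_1-w_1)}{r_1}-(V_1-V_2).
\end{aligned}$$
Equation (7.2) now gives
$$\dot z\le-(V_1-V_2)+\kappa m\,(r_1^{-3}-r_2^{-3})<0 .$$

Thus $d$ and $z$ both increase inward, and $\sigma_0=-\infty$. The first solution is subsonic all the way to $m=0$. By Lemmas 4.4 and 4.2(ii), $r_1\to0$ as $\sigma\to-\infty$. This is impossible, because $r_1>d$ and $d$ is positive and increases inward. ∎

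By uniqueness for (2.7), all these solutions also agree just inside the shock.

*7.2. Relative energy.* Denote the constructed solution by bars. Its core occupies $(0,b)$, with $b=\infty$ when $u_0\ge0$. Theorem A of the Appendix shows that $\bar u$, $\bar h=h(\bar\rho)$ and $\bar p$ are locally Lipschitz in $(0,b)$, that $\bar h=O(|\ln r|)$ as $r\to0$, and that almost everywhere
$$\bar u'+\bar u/r\ge0,\qquad -1<\bar u'\le1+3\bar u/r. \tag{7.3}$$

Let $(\rho,u,v)$ be any axisymmetric entropy solution with the same data. Lemma 2.1 and $\mu_t+u\mu_R=0$ give
$$\big(\tfrac12R\rho v^2\big)_t+\big(\tfrac12R\rho uv^2\big)_R=-\kappa\rho u\mu/R^2 .$$
Subtract this from the energy inequality. With $e=\frac12\rho u^2+H$, we obtain
$$(Re)_t+\big(Ru(e+p)\big)_R\le\kappa\rho u\mu/R^2. \tag{7.4}$$

For a function $f$, write $f(\rho|\bar\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)$. Define $\eta=\eta_1+\eta_2+\eta_3$, where
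$$\eta_1=\tfrac12R\rho(u-\bar u)^2,\qquad \eta_2=RH(\rho|\bar\rho),\qquad \eta_3=\frac{\kappa(\mu-\bar\mu)^2}{4R^3}.$$
Almost everywhere in $0<R<bt$, the eye included,
$$\bar u_t+\bar u\bar u_R+\bar h_R=\frac{\kappa\bar\mu}{R^3},\qquad
\bar h_t+\bar u\bar h_R=-p'(\bar\rho)\frac{(R\bar u)_R}{R},\qquad d\bar p=\bar\rho\,d\bar h .$$
To (7.4), add the radial momentum equation multiplied by $-\bar u$ and the mass equation multiplied by $\frac12\bar u^2-\bar h$. Then add $(R\bar p)_t+(R\bar u\bar p)_R$ to both sides. The identities above give
$$\begin{aligned}
&(\eta_1+\eta_2)_t+\big(u(\eta_1+\eta_2)+R(u-\bar u)(p-\bar p)\big)_R\\
&\qquad\le-2\bar u_R\eta_1-(R\bar u)_R\,p(\rho|\bar\rho)+\kappa\rho(u-\bar u)(\mu-\bar\mu)/R^2 .
\end{aligned}$$
Also $(\partial_t+\bar u\partial_R)(\mu-\bar\mu)=-2R\rho(u-\bar u)$, so
$$(\eta_3)_t+(\bar u\eta_3)_R=(\bar u_R-3\bar u/R)\eta_3-\kappa\rho(u-\bar u)(\mu-\bar\mu)/R^2 .$$
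The mixed terms cancel, and $(R\bar u)_R\,p(\rho|\bar\rho)\ge0$. If $q$ is the sum of the two fluxes, then
$$\eta_t+q_R\le-2\bar u_R\eta_1+(\bar u_R-3\bar u/R)\eta_3. \tag{7.5}$$

**Lemma 7.2.** *Suppose that $\eta=0$ for $R/t$ in a neighborhood of some $\ell\in(0,b)$. Then the two solutions agree in $R<\ell t$.*

**Proof.** The functions $\hat\eta_i(t,r)=\eta_i(t,tr)/t$ are uniformly bounded for $0<r<\ell$. Hence
$$y(t)=t^{-2}\int_0^{\ell t}\eta\,dR=\int_0^\ell(\hat\eta_1+\hat\eta_2+\hat\eta_3)\,dr$$
is bounded. The flux $q$ vanishes near $R=\ell t$, and it is $O(R|\ln R|)$ as $R\to0$, locally uniformly in $t>0$. Integrating (7.5) and using (7.3) gives, in distributions,
$$t\,y'(t)\le-\mathcal D(t),\qquad \mathcal D=\int_0^\ell\big[2(1+\bar u')\hat\eta_1+2\hat\eta_2+\hat\eta_3\big]dr\ge0 .$$
So $y$ is nonincreasing outside a null set, and $\int_0^1\mathcal D(t)\,dt/t<\infty$. Choose $t_n\to0$ outside that null set with $\mathcal D(t_n)\to0$.

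Since $1+\bar u'>0$ almost everywhere, each $\hat\eta_i(t_n,\cdot)$ tends to zero in measure. Boundedness gives $y(t_n)\to0$, and hence $y=0$. As $H$ is strictly convex, $\rho=\bar\rho$ and $\rho u=\bar\rho\bar u$. Lemma 2.1 then gives $\rho v=\bar\rho\bar v$. ∎

If $u_0<0$ and the second solution is self-similar, Section 7.1 supplies the hypothesis of Lemma 7.2 with $\ell$ slightly less than $b$. The solutions therefore coincide.

If $u_0\ge0$, no self-similarity is needed. For large $R/t$, the density $\bar\rho$ is bounded away from zero. Since $\rho$ is bounded,
$$|p-\bar p|^2\le C(\rho-\bar\rho)^2\le C'H(\rho|\bar\rho)$$
there. Thus, for some large $\Lambda$, we have $|q|\le\Lambda\eta$ in $R\ge\Lambda t$. By (3.1), the right side of (7.5) is at most $C\eta/R$ in that region.

Moreover, the barred solution is $C^1$ there up to $t=0$ for $R>0$, so (7.5) holds with zero initial data. Gronwall's inequality on the regions $\varepsilon+\Lambda t<R<\varepsilon^{-1}-\Lambda t$ gives $\eta=0$ for $R>\Lambda t$. Lemma 7.2 with $\ell>\Lambda$ completes the proof of uniqueness.

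## 8. Sonic circles and the eye.

Throughout this section $\kappa>0$.

*8.1. The center.* Suppose $\rho(0+)>0$. Then $m\sim\rho(0+)r^2$, so $W\to1$ and
$$\frac{r\rho'}{\rho}=\frac{v^2-uw}{\Delta}\longrightarrow\beta(\rho(0+))>0 .$$
Integration contradicts $\rho(0+)>0$. Hence $\rho(0+)=0$. Since $0\le u\le r$ and $v^2\le\kappa\rho$ in the core, the velocity also tends to zero at the origin.

*8.2. The number of sonic circles.* Suppose $\beta-2$ has $n<\infty$ zeros. We claim that $S$ has at most $n+1$ points.

The set $S$ contains no interval. On such an interval we would have $r=r_E(\rho)$, so $\rho'>0$. The first equality in (4.1), which uses only the mass equation, would then give $\kappa\rho=rw$. Hence $\beta=2$ on an interval of densities, contrary to assumption.

Let $(a,a')$ be a gap between two points of $S$. Then $\rho(a)<\rho(a')$, so $D\Delta>0$ in the gap. The number $rw$ always lies between $ru$ and $2w^2$. Therefore $\kappa\rho-rw$ lies between
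$$D\qquad\text{and}\qquad \kappa\rho-2w^2=(\beta-2)c^2+2\Delta .$$
If $(\beta-2)\Delta\ge0$ throughout the gap, both quantities have the sign of $D$. Then $|D|$ increases by (4.1), contradicting $D(a')=0$.

So $(\beta-2)\Delta<0$ somewhere in the gap. With Lemma 4.1 at $a$, this shows that $[\rho(a),\rho(a'))$ contains a zero of $\beta-2$. These density intervals are disjoint. Hence there are at most $n$ gaps, which proves the claim.

For $p=A\rho^\gamma$ and $M_0=|v_0|/c_0$, we have $\beta=M_0^2(\rho/\rho_0)^{2-\gamma}$. Thus $n\le1$, unless $\gamma=2$ and $M_0=\sqrt2$.

*8.3. Polytropic gases with $\gamma>2$.* We show that $r_e>0$. Suppose not. By 8.1 and 8.2, the profile is a single arc near $0$, and $\beta\to\infty$ as $r\to0$. We use
$$L=\beta NW^2,\qquad rm'/m=2/W .$$

If the arc is subsonic, Lemma A.1 gives $L=I+(N-1)G\le5N$. So $W\to0$ and $m=O(r^5)$. But $L\ge I\to1$ implies $m\ge\delta r^4$ near $0$ for some $\delta>0$, a contradiction.

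If the arc is supersonic, then $L\le I\le1$, so $m=O(r^4)$. Also $V=w(1+N/\gamma)$, and (7.1) gives
$$V'\ge1-2N/\gamma\ge1-2/\gamma>0 .$$
Hence $W$ is bounded away from zero, and $N=L/(\beta W^2)\to0$. The first inequality now gives $W\to1$. Then $m\ge r^3$ for small $r$, again a contradiction.

*8.4. A criterion for every $\gamma>1$.* Put $B=W(2N)^{1/(\gamma+1)}$. By Theorem A, (4.4) holds almost everywhere in $(r_e,b)$. It gives
$$\dot W/W=2I-G,\qquad \dot B/B=\frac{2(\gamma I-1)}{\gamma+1}.$$
Where $N<1$ we have $G\le I/(1-N)$. Where $W\ge B$ we have $N\le\frac12$, and so $\dot W\ge0$. It follows that $\max(W,B)$ is nondecreasing in $\sigma$ wherever it is less than $1-1/\gamma$.

Suppose that $\max(W,B)<1-1/\gamma$ at one point of the core. Inward of that point, $\gamma I-1$ has a positive lower bound. Where $W\ge2B$ we have $N\le\frac14$, and so $\dot W/W\ge2I/3$. Hence $\max(W,2B)$ decays exponentially as $\sigma\to-\infty$. Since $d\ln r/d\sigma=W$, we conclude that $r_e>0$.

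If $u_0=0$, then $\Gamma$ ends at $E(\rho_0)$, where $N=1$ and $M_0^2=(1-W)/W^2$. So there is an eye whenever
$$M_0>\frac{\sqrt{1-\omega}}{\omega},\qquad \omega=2^{-1/(\gamma+1)}\,\frac{\gamma-1}{\gamma}. \tag{8.1}$$

## 9. Conclusions.

The following theorem collects the results of Sections 5–8 and the Appendix. Entropy solutions are bounded by definition, and we use the convention $\mathbf u=x/t$ in the eye.

**Theorem.** *Assume (2.2). For every $\rho_0>0$ and every $(u_0,v_0)\in\mathbb R^2$, problem (2.1), (2.3) has exactly one self-similar axisymmetric entropy solution. It tends to the data at every $x\ne0$ as $t\to0+$, and it has the following properties.*

**(I).** *If $u_0\ge0$, it is continuous for $t>0$ and its density is nondecreasing in $|x|$. It is the only axisymmetric entropy solution, self-similar or not.*

**(II).** *If $u_0<0$, it has exactly one shock, on a circle $|x|=bt$, and it is continuous elsewhere for $t>0$. Its density is nondecreasing in $|x|$ inside the shock and decreasing outside.*

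**(III).** *If $v_0\ne0$, the vacuum set at time $t$ is either the origin or a disc $|x|\le r_et$. The disc does not occur if $\int_0^1p'(\rho)\rho^{-1}d\rho=\infty$. If the equation $v_0^2\rho=2\rho_0p'(\rho)$ has $n<\infty$ positive roots, there are at most $n+1$ sonic circles. The solution is $C^1$ away from these circles, the shock and the vacuum set.*

**(IV).** *Let $p=A\rho^\gamma$ with $\gamma\ge1$, and let $M_0=|v_0|/c_0>0$.*

**(IV.a).** *There are at most two sonic circles, unless $\gamma=2$ and $M_0=\sqrt2$.*

**(IV.b).** *For every $u_0$, there is no eye if $\gamma=1$, and there is an eye if $\gamma>2$.*

**(IV.c).** *If $\gamma>1$, $u_0=0$ and (8.1) holds, there is an eye.*

The continuous, piecewise smooth solutions of [14] conserve energy, so they coincide with those in (I). Consequently their critical Mach number for the appearance of an eye satisfies
$$M_h(\gamma)\le\frac{\sqrt{1-\omega}}{\omega}\qquad\text{for all }1<\gamma<2 .$$
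For air this gives $M_h(1.4)<4.15$.

We have not decided whether self-similarity can be dropped from the uniqueness statement when $u_0<0$.

## Appendix. A bound on the divergence in the core

We consider the core on $(0,b)$ constructed in Section 5 or 6. In $(r_e,b)$ it satisfies $0\le I<1$. The quantity $G=w\rho'/\rho=u'+u/r$ is the divergence of the velocity at $t=1$.

**Lemma A.1.** *On $(r_e,b)\setminus S$ we have $0\le G\le1+4I$.*

**Proof.** The lower bound holds because $\rho$ is nondecreasing. Wherever $G>1+4I$, (4.5) gives
$$(N-1)\dot Y>\frac{4I+N}{1+4I},\qquad\text{and hence}\qquad (N-1)\dot G<-(4I+N)G. \tag{A.1}$$

Suppose $G>1+4I$ at a subsonic point. Then $\dot G<0<\dot I$, so the inequality persists inward along the arc. There $rI'=G-2I>1$. Since $I\ge0$, the arc cannot reach the origin, so it ends on $E$. Near that end, (A.1) gives $Y'\ge w/(2\Delta)$. By Lemma 4.1, $Y\to-\infty$, contradicting $Y>0$.

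Suppose $G>1+4I$ at a supersonic point. Since $(1-N)G=I-L\le I$, (A.1) and (4.4) give
$$\dot G>4G^2>4G\ge4\dot I .$$
So the inequality persists outward along the arc. This arc is not $\Gamma$, on which $G\to0$ at infinity. It does not end at the shock, whose inner side is subsonic. Its outer end therefore lies on $E$. Near that end $Y'\le-w/(2|\Delta|)$, and Lemma 4.1 again gives the contradiction $Y\to-\infty$. ∎

**Theorem A.** *The density is locally Lipschitz in $(r_e,b)$. The functions $u$, $h(\rho)$ and $p(\rho)$ are locally Lipschitz in $(0,b)$, with $h(\rho)=O(|\ln r|)$ as $r\to0$, and (7.3) holds almost everywhere. If there is an eye, then $h(0+)$ is finite and $p'(0+)=0$.*

**Proof.** Lemma A.1 bounds $\rho'=\rho G/w$ off $S$, uniformly on compact subsets of $(r_e,b)$. If $\kappa=0$, the construction gives at most one point in $S$. If $\kappa>0$, then $r=r_E(\rho)$ on $S$, with $r_E'>0$. Splitting any compact interval at its first and last points of $S$ shows that $\rho$ is locally Lipschitz. So is $w=m/(r\rho)$.

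Almost everywhere on $S$ we have $\dot N=0$, and (4.4) gives
$$G=\frac{2+2I}{k+2}\le1+I .$$
Thus $0\le G\le1+4I$ almost everywhere in $(r_e,b)$. Since $u'=G-I$ and $I<1$, (7.3) holds there. It also holds in the eye, where $u=r$. As $u$ is continuous at $r_e$, it is Lipschitz in $(0,b)$.

In $(r_e,b)$ the momentum equation reads
$$h(\rho)'=wu'+v^2/r .$$
The right side is $O(1/r)$ on bounded intervals, which gives the logarithmic bound. If $r_e>0$, the right side is bounded near $r_e$. Since $\rho(r_e+)=0$, the value $h(0+)$ is then finite and $h(\rho)$ is Lipschitz across $r_e$. The convergence of $\int_0^1p'(\rho)\rho^{-1}d\rho$ forces $p'(0+)=0$. Finally, $p(\rho)'=\rho\,h(\rho)'$, so $p(\rho)$ is locally Lipschitz as well. ∎

## References

[1] Chen, G.-Q., Chen, J.: Stability of rarefaction waves and vacuum states for the multidimensional Euler equations, J. Hyperbolic Differ. Equ., **4** (2007), 105–122.

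[2] Chen, J., Lai, G.: Self-similar solutions of the spherically symmetric Euler equations for general equations of state, arXiv:2003.10256.

[3] Courant, R., Friedrichs, K. O.: Supersonic Flow and Shock Waves, Interscience, 1948.

[4] Dafermos, C. M.: The second law of thermodynamics and stability, Arch. Rational Mech. Anal., **70** (1979), 167–179.

[5] DiPerna, R. J.: Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J., **28** (1979), 137–188.

[6] Feireisl, E., Kreml, O.: Uniqueness of rarefaction waves in multidimensional compressible Euler system, J. Hyperbolic Differ. Equ., **12** (2015), 489–499.

[7] Giesselmann, J., Lattanzio, C., Tzavaras, A. E.: Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics, Arch. Rational Mech. Anal., **223** (2017), 1427–1484.

[8] Hu, Y.: Axisymmetric solutions of the two-dimensional Euler equations with a two-constant equation of state, Nonlinear Anal. Real World Appl., **15** (2014), 67–79.

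[9] Panov, E. Yu.: Generalized solutions of the Cauchy problem for a transport equation with discontinuous coefficients, in Instability in Models Connected with Fluid Flows II, Springer, 2008.

[10] Serre, D.: Ondes spirales pour le problème de Riemann 2-D d'un fluide compressible, Ann. Fac. Sci. Toulouse Math. (6), **5** (1996), 125–135.

[11] Zhang, T., Zheng, Y.: Exact spiral solutions of the two-dimensional Euler equations, Discrete Contin. Dynam. Systems, **3** (1997), 117–133.

[12] Zhang, T., Zheng, Y.: Axisymmetric solutions of the Euler equations for polytropic gases, Arch. Rational Mech. Anal., **142** (1998), 253–279.

[13] Zheng, Y.: Systems of Conservation Laws: Two-Dimensional Riemann Problems, Birkhäuser, 2001.

[14] Zheng, Y., Zhang, T.: Axisymmetric solutions of the Euler equations for sub-square polytropic gases, arXiv:math/9807167.
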